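\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Red}{Red}
\def\defn#1{{\sf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hurwitz transitivity and the strong exchange condition]{A note on Hurwitz transitivity and\\the strong exchange condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce directly from the strong exchange condition that the reduced reflection factorizations of a parabolic Coxeter element form a single Hurwitz orbit. The proof needs no root systems, no structure theory of reflection subgroups and no analysis in rank two. It also shows that a parabolic subgroup contains every factor of every reduced reflection factorization of its elements.
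\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, and let $T$ be its set of \defn{reflections}, the conjugates of the elements of~$S$. The pair $(W,T)$ is called a \defn{dual Coxeter system}~\cite{Be03}. Any set of Coxeter generators of~$W$ whose set of reflections is~$T$ is a \defn{simple system} for $(W,T)$. As in~\cite{BDSW14}, if $s_1,\ldots,s_n$ are distinct elements of some simple system, then $s_1\cdots s_n$ is a \defn{parabolic Coxeter element} and $\langle s_1,\ldots,s_n\rangle$ is a \defn{parabolic subgroup}. Different simple systems need not be conjugate, and all of them are allowed here.

A tuple $(t_1,\ldots,t_k)\in T^k$ with product~$w$ is a \defn{reduced factorization} of~$w$ if $k$ is as small as possible. We write $\Red_T(w)$ for the set of these tuples, and define $\Red_{T'}(w)$ in the same way for $T'\subseteq T$.

The standard generators $\sigma_1,\ldots,\sigma_{k-1}$ of the \defn{braid group} $B_k$ and their inverses act on~$T^k$ by the \defn{Hurwitz moves}
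\begin{align*}
\sigma_i &: (\ldots,t_i,t_{i+1},\ldots)\longmapsto(\ldots,\ t_it_{i+1}t_i,\ t_i,\ \ldots),\\
\sigma_i^{-1} &: (\ldots,t_i,t_{i+1},\ldots)\longmapsto(\ldots,\ t_{i+1},\ t_{i+1}t_it_{i+1},\ \ldots).
\end{align*}
A move changes neither the product of a tuple nor the subgroup generated by its entries. In particular we obtain an action on $\Red_T(w)$, the \defn{Hurwitz action}. We write $\sim$ for the relation of lying in the same orbit.

Transitivity for Coxeter elements of finite groups goes back to a letter of P.~Deligne~\cite{De74}, who credits J.~Tits and D.~Zagier, and to D.~Bessis~\cite{Be03}. K.~Igusa and R.~Schiffler~\cite[Theorem~1.4]{IS10} proved it for all Coxeter groups of finite rank, working with roots. The simplest proof known to us is that of B.~Baumeister, M.~Dyer, C.~Stump and P.~Wegener~\cite{BDSW14}, which also covers parabolic Coxeter elements. P.~Wegener and S.~Yahiatene~\cite{WY20,WY23} carried its method over to non-reduced factorizations. The theorem is also an ingredient in Wegener's recent extension to prefixes of Coxeter elements~\cite{We26}; see~\cite{Go26} for further background.

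\medskip

Our purpose is to give a simpler proof of the theorem in the generality of~\cite{BDSW14}.

\begin{theorem}[{\cite[Theorem~1.3]{BDSW14}}]\label{th:main}
Let $(W,T)$ be a dual Coxeter system of finite rank with a parabolic Coxeter element $c=s_1\cdots s_n$. Then $\Red_T(c)$ is the Hurwitz orbit of $(s_1,\ldots,s_n)$. In particular, every $(t_1,\ldots,t_n)\in T^n$ with product~$c$ is sent to $(s_1,\ldots,s_n)$ by some element of~$B_n$.
\end{theorem}

We take from~\cite{BDSW14}, which builds on~\cite{Dy01}, the idea of decreasing the total length of the partial products $t_1\cdots t_i$ by replacing one that is longer than both of its neighbours. The difficulty is to show that such a replacement exists. In \cite[Proposition~2.2]{BDSW14}, and again in \cite[Lemma~3.3]{WY23}, this is done by passing to the dihedral group $\langle t_i,t_{i+1}\rangle$ and distinguishing cases there. That passage rests on two theorems: reflection subgroups have canonical Coxeter generators~\cite{Deo89,Dy90}, and the directed Bruhat graph on a coset of such a subgroup is that of the subgroup itself~\cite{Dy91}.

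Here we observe that one of the two moves $\sigma_i^{\pm1}$ already gives a replacement, because it deletes two letters from a reduced word (Lemma~\ref{lem:two}). Both theorems and the case distinction thus become unnecessary. We then finish by an induction on~$n$. It takes the place of the other two ingredients of~\cite{BDSW14}, namely Dyer's formula for reflection length \cite[Theorem~1.1]{Dy01} and the encoding of directed paths by permutations.

The computation behind the double deletion is classical in the study of Bruhat order; compare \cite[Section~2.2]{BB05}. The positions of two deleted letters are also used to select a Hurwitz move in \cite[Lemma~5.2]{WY23}, but only after \cite[Proposition~2.2]{BDSW14} has been applied. What appears to be new is that this computation proves that proposition itself.

The second theorem of~\cite{BDSW14} follows in the same way.

\begin{theorem}[{\cite[Theorem~1.4]{BDSW14}}]\label{th:parabolic}
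If $w$ lies in a parabolic subgroup~$W'$ of~$W$, then $\Red_T(w)=\Red_{T\cap W'}(w)$.
\end{theorem}

\section{The proof}

Let $S$ be any simple system for $(W,T)$, and let $\ell$ be word length with respect to~$S$. Recall that $S$ is a minimal generating set of~$W$, and that $\ell(wt)\neq\ell(w)$ for $w\in W$ and $t\in T$, as these lengths have opposite parity \cite[Sections~5.2 and~5.5]{Hu90}. The only other fact we use is the \defn{strong exchange condition} \cite[Theorem~5.8]{Hu90}:
\begin{quote}
If $w=a_1\cdots a_p$ with all $a_j\in S$, not necessarily reduced, and if $t\in T$ satisfies $\ell(wt)<\ell(w)$, then $wt=a_1\cdots a_{j-1}a_{j+1}\cdots a_p$ for some~$j$.
\end{quote}

\begin{lemma}\label{lem:two}
Let $y\in W$, and let $r,t$ be distinct reflections such that $yr$ and $yt$ are both shorter than~$y$. Then $yrt$ or $ytr$ has length at most $\ell(y)-2$.
\end{lemma}

\begin{proof}
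Fix a reduced word for~$y$. By strong exchange, each of $yr$ and $yt$ arises from it by deleting one letter, and the two positions differ since $r\ne t$. By symmetry we may assume that the position for~$r$ comes first. So the word splits as $y=u\,a\,v\,b\,z$, with letters $a,b\in S$ and possibly empty words $u,v,z$, where
\[
yr=u\,v\,b\,z\qquad\text{and}\qquad yt=u\,a\,v\,z.
\]
The second equation gives $t=z^{-1}bz$. The first then gives $yrt=uvz$, a word with $\ell(y)-2$ letters.
\end{proof}

\begin{proposition}\label{prop:last}
For $w\neq e$, every Hurwitz orbit in $\Red_T(w)$ contains a tuple $(t_1,\ldots,t_k)$ with $\ell(wt_k)<\ell(w)$.
\end{proposition}

\begin{proof}
Choose $(t_1,\ldots,t_k)$ in the orbit so that $\ell(w_1)+\cdots+\ell(w_k)$ is minimal, where $w_i=t_1\cdots t_i$ and $w_0=e$. Let $y=w_i$ be a longest element among $w_1,\ldots,w_k$.

Suppose that $i<k$. Then $yt_i=w_{i-1}$ and $yt_{i+1}=w_{i+1}$ are both shorter than~$y$, and $t_i\neq t_{i+1}$ because the factorization is reduced. The moves $\sigma_i$ and $\sigma_i^{-1}$ fix every $w_j$ with $j\ne i$, and they replace $w_i$ by
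\[
w_{i-1}t_it_{i+1}t_i=y\,t_{i+1}t_i
\qquad\text{and}\qquad
w_{i-1}t_{i+1}=y\,t_it_{i+1},
\]
respectively. By Lemma~\ref{lem:two}, one of them decreases the sum, a contradiction. Hence $i=k$, and $wt_k=w_{k-1}$ is shorter than~$w$.
\end{proof}

Each theorem now follows, independently of the other, by removing the last factor.

\begin{proof}[Proof of Theorem~\ref{th:parabolic}]
Choose $S$ so that $W'=\langle J\rangle$ with $J\subseteq S$. It suffices to show that the entries of each $(t_1,\ldots,t_k)\in\Red_T(w)$ lie in~$W'$. We use induction on~$k$, the case $k=0$ being trivial. Hurwitz moves preserve $\langle t_1,\ldots,t_k\rangle$, so by Proposition~\ref{prop:last} we may assume that $\ell(wt_k)<\ell(w)$. Strong exchange, applied to a word for~$w$ with letters in~$J$, shows that $wt_k\in W'$. Thus $t_k\in W'$, and the induction hypothesis applies to $(t_1,\ldots,t_{k-1})\in\Red_T(wt_k)$.
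\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $S$ containing the distinct elements $s_1,\ldots,s_n$, and let $(t_1,\ldots,t_k)\in\Red_T(c)$. We show by induction on~$n$ that $k=n$ and $(t_1,\ldots,t_k)\sim(s_1,\ldots,s_n)$. This is trivial for $n=0$.

Let $n\geq1$. Then $c\ne e$, since $S$ is a minimal generating set. By Proposition~\ref{prop:last} we may assume that $\ell(ct_k)<\ell(c)$, and strong exchange gives an index~$j$ with
\[
t_1\cdots t_{k-1}=ct_k=s_1\cdots s_{j-1}s_{j+1}\cdots s_n.
\]
The left side is a reduced factorization, and the right side is a product of $n-1$ distinct elements of~$S$. By induction, $k=n$ and
\[
(t_1,\ldots,t_n)\sim(s_1,\ldots,s_{j-1},s_{j+1},\ldots,s_n,t_n).
\]
Now apply $\sigma_{n-1},\sigma_{n-2},\ldots,\sigma_j$ in this order (no move if $j=n$). This carries the last entry to position~$j$ and conjugates only that entry, so we reach $(s_1,\ldots,s_{j-1},t,s_{j+1},\ldots,s_n)$ for some $t\in T$. The product is still $s_1\cdots s_n$, and therefore $t=s_j$.
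\end{proof}

To illustrate the proof, take the symmetric group on four letters with $s_i=(i\ \,i{+}1)$, and consider
\[
c=s_1s_2s_3=(2\,3)(1\,4)(1\,3).
\]
The partial products have lengths $1,6,3$. The move $\sigma_2$ yields $\big(s_2,s_3,(1\,4)\big)$, with lengths $1,2,3$. The last factor now deletes $s_1$ from~$c$, so $j=1$, and
\[
\big(s_2,s_3,(1\,4)\big)\overset{\sigma_2}{\longmapsto}\big(s_2,(1\,3),s_3\big)\overset{\sigma_1}{\longmapsto}(s_1,s_2,s_3).
\]

\begin{remark}
The argument for Proposition~\ref{prop:last} gives the full statement of \cite[Proposition~2.2]{BDSW14}. For $x\in W$, put $w_i=xt_1\cdots t_i$ and minimize the same sum over the orbit. By Lemma~\ref{lem:two}, no $w_i$ with $0<i<k$ is then longer than both of its neighbours. So the sequence $\ell(w_0),\ldots,\ell(w_k)$ first decreases and then increases, where either part may be empty.
\end{remark}

\end{document}
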